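\documentclass[11pt]{amsart}
\usepackage{enumerate,amsmath,amsthm,amssymb,fullpage}
\def\P{\mathcal{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cm}{c_{\mathrm{Ram}^-}}
\newcommand{\cp}{c_{\mathrm{Ram}^+}}
\newcommand{\eps}{\varepsilon}
\newtheorem{question}{Question}
\newtheorem{theorem}[question]{Theorem}
\newtheorem{proposition}[question]{Proposition}
\newtheorem{lemma}[question]{Lemma}
\newtheorem{claim}[question]{Claim}
\newtheorem{definition}[question]{Definition}
\numberwithin{question}{section}
\numberwithin{equation}{section}

\begin{document}
\title{Ramsey thresholds for almost all posets and for diamonds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\P(n,p)$ be the random poset formed by keeping each subset of $[n]$ independently with probability $p=e^{-cn}$. We ask for which $c$ every $r$-colouring of $\P(n,p)$ contains a monochromatic copy of a given poset.

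For the $t$-fold blow-ups of \emph{arbitrary} posets we locate the critical value of $c$ to within $(\log 3)/t$. We deduce that, for each $r$, almost all posets have asymptotically the same critical value, and we compute it. This proves a conjecture and answers a question of Falgas-Ravry, Markstr\"om, Treglown and Zhao. We also solve their problem on the diamond, in hitting time form.
\end{abstract}
\maketitle

\section{Introduction}
Let $\P(n)$ be the family of all subsets of $[n]=\{1,\dots,n\}$, ordered by inclusion. A \emph{copy} of a poset $P$ in a poset $R$ is given by an injection $f:P\to R$ such that $v<w$ implies $f(v)<f(w)$. The copy is \emph{induced} if the converse also holds. We call $R$ \emph{$(P_1,\dots,P_r)$-Ramsey} if every colouring of its elements with $[r]$ has, for some $i$, a copy of $P_i$ in colour $i$. When all the $P_i$ equal $P$ we say \emph{$(P,r)$-Ramsey}. We write $C(n_1,\dots,n_k)$ for the poset made of antichains of sizes $n_1,\dots,n_k$ stacked one above another, and $C_k$ for the chain with $k$ elements.

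The random poset $\P(n,p)$ contains each member of $\P(n)$ independently with probability $p$. It goes back to R\'enyi~\cite{Renyi}. Falgas-Ravry, Markstr\"om, Treglown and Zhao~\cite{FMTZ} found, for every poset $P$, the exponent $c_\star(P)$ at which copies of $P$ appear in $\P(n,e^{-cn})$. They then asked for a counterpart of the random Ramsey theorem of R\"odl and Ruci\'nski~\cite{RR}.

\begin{question}[{\cite[Question~1.2]{FMTZ}}]\label{q:main}
For which $p$ is $\P(n,p)$ with high probability (w.h.p.) $(P_1,\dots,P_r)$-Ramsey?
\end{question}

Let $\cm(P_1,\dots,P_r)$ be the supremum of those $c$ for which $\P(n,e^{-cn})$ is w.h.p.\ Ramsey. Let $\cp(P_1,\dots,P_r)$ be the infimum of those $c$ for which it is w.h.p.\ not Ramsey. In the symmetric case we write $\cm(P;r)$ and $\cp(P;r)$. These symmetric exponents were determined for chains by Kreuter~\cite{Kreuter}, and for two colours and posets with at most three elements in~\cite{FMTZ}. We know of no later progress on Question~\ref{q:main}.

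\subsection{The Ramsey threshold for blow-ups}
The \emph{blow-up} $F(t)$ of a poset $F$ is obtained by replacing each element with an antichain of $t$ twins. Call $P$ a \emph{$t$-thickening} of $F$ if $P$ contains a copy of $F(t)$, and $F(t')$ contains a copy of $P$ for some $t'$. Every poset is a $1$-thickening of itself.

In Definition~\ref{def:gamma} we associate a constant $\gamma(F_1,\dots,F_r)$ with any posets $F_1,\dots,F_r$. It is defined by a deterministic colouring problem on the interval $[0,1]$. Our first theorem shows that it answers Question~\ref{q:main} for all thickenings, up to an error that does not depend on the posets or on $r$.

\begin{theorem}\label{thm:main}
For $i\in[r]$, let $P_i$ be a $t$-thickening of a poset $F_i$, and put $\gamma=\gamma(F_1,\dots,F_r)$. For fixed $c>0$ and $p=e^{-cn}$, the following hold.
\begin{enumerate}[(i)]
\item If $c<\gamma$, then w.h.p.\ every $r$-colouring of $\P(n,p)$ has, for some $i$, an induced copy of $P_i$ in colour $i$.
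\item If $c>\gamma+(\log 3)/t$, then w.h.p.\ $\P(n,p)$ is not $(P_1,\dots,P_r)$-Ramsey.
\end{enumerate}
\end{theorem}

\subsection{Almost all posets}
By the theorem of Kleitman and Rothschild~\cite{KR}, almost every poset on $N$ labelled elements is a $t$-thickening of $C_3$ with $t=\Omega(\log N)$; see the proof of~\cite[Theorem~8.7]{FMTZ}. In~\cite{FMTZ} it was deduced that the two-colour exponents of almost all posets lie between $(\log2)/5$ and $(\log 2)/3+O(1/\log N)$. It was conjectured there that they are within $O(1/\log N)$ of one universal constant, and the value of that constant was left open~\cite[Conjecture~9.9 and Question~9.10]{FMTZ}. We settle both problems, for any number of colours.

For $x,y\ge0$ put
\[\eta(x,y):=(x+y)\log(x+y)-x\log x-y\log y.\]
For $x>0$, define $g(x)>0$ by $\eta(x,g(x))=\log 2$. Let $L_r$ be the least $L$ for which there are $\frac12\le\theta_0<\dots<\theta_r\le L-\frac12$ with
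\begin{equation}\label{eq:Lr}
\theta_j-\theta_{j-1}\ge 1+g(\theta_{j-1})+g(L-\theta_j)\qquad\text{for all }j\in[r].
\end{equation}

\begin{theorem}\label{thm:universal}
Fix $r\ge1$. Every $t$-thickening $P$ of $C_3$ satisfies
\[\frac{\log 2}{L_r}\le\cm(P;r)\le\cp(P;r)\le\frac{\log2}{L_r}+\frac{\log 3}{t}.\]
In particular, for almost all posets on $N$ elements both exponents equal $(\log 2)/L_r+O(1/\log N)$.
\end{theorem}

For two colours the universal constant is $(\log2)/L_2\approx0.1574$, the solution of
\[\eta\Bigl(\frac12,\frac12-\frac{2c}{\log 2}\Bigr)=c.\]
We shall see that $L_r<2r+1$ for $r\geq2$, and that $L_r=(1+o(1))r$.

Every lower bound on a Ramsey exponent in~\cite{FMTZ} comes from finding a fixed Ramsey poset inside $\P(n,p)$. Our next result shows that this method cannot prove Theorem~\ref{thm:universal}. Here $H_2$ is the binary entropy function.

\begin{theorem}\label{thm:local}
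Let $k,t\ge2$ and $r\ge1$. Every finite $(C_k(t),r)$-Ramsey poset $R$ satisfies
\[c_\star(R)\le\frac{\log 2}{r(k-1)+1}+2H_2(1/t).\]
\end{theorem}

Thus if $(\log 2)/(2r+1)<c<(\log2)/L_r$, then for almost all posets $P$ the random poset $\P(n,e^{-cn})$ is w.h.p.\ $(P,r)$-Ramsey, although it has no $(P,r)$-Ramsey subposet of bounded size.

\subsection{Diamonds}
The case of Question~\ref{q:main} singled out in~\cite{FMTZ} is that of two colours and the diamond $\P(2)$. Its exponents were shown there to lie between $0.32501$ and $0.32891$. We solve this problem exactly, for all the \emph{wide diamonds} $D_t:=C(1,t,1)$ at once; note that $D_2=\P(2)$.

Let $T_t:=C(1,t,1,t,1)$. Put $E(a):=-2a\log a-(1-2a)\log(1-2a)$, and define $a_t\in(0,\frac13)$ and $c_t$ by
\begin{equation}\label{eq:ct}
c_t=\frac{E(a_t)}2=\frac{t+1}{2t+1}(1-2a_t)\log 2 .
\end{equation}
We couple the posets $\P(n,p)$ by giving each set an independent uniform label in $[0,1]$ and keeping the sets with label at most $p$.

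\begin{theorem}\label{thm:diamond}
Fix $t\geq2$. W.h.p.\ the following holds simultaneously for all $p$: the poset $\P(n,p)$ is $(D_t,2)$-Ramsey if and only if it contains a copy of $T_t$. Moreover,
\[\cm(D_t;2)=\cp(D_t;2)=c_t.\]
In particular, the critical Ramsey exponent of $\P(2)$ is $c_2\approx0.328904$.
\end{theorem}

\subsection{Organisation of the paper}
Section~\ref{sec:intuition} fixes notation and explains the ideas. Section~\ref{sec:frames} defines $\gamma$. Section~\ref{sec:subcubes} contains the main lemma, from which Theorem~\ref{thm:main} is deduced in Section~\ref{sec:threshold}. Theorems~\ref{thm:universal}, \ref{thm:local} and~\ref{thm:diamond} are proved in Sections~\ref{sec:universal}, \ref{sec:local} and~\ref{sec:diamond}. Section~\ref{sec:open} lists what remains open.

\section{Intuition behind the Ramsey thresholds}\label{sec:intuition}

\subsection{Notation}
Logarithms are natural, and $H$ denotes Shannon entropy. Apart from $\P(n)$ and its subposets, posets are fixed, finite and non-empty. We identify $\P(n)$ with $\{0,1\}^n$. A \emph{subcube} is an interval $[A,B]=\{Z:A\subseteq Z\subseteq B\}$. We identify it with a word in $\{0,*,1\}^n$, where $*$ marks the \emph{free} coordinates $B\setminus A$. Its \emph{codimension} is the number of coordinates that are not free.

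The function $\eta$ is symmetric, concave, homogeneous of degree one and non-decreasing in each variable. It satisfies $\eta(x,y)\le(x+y)\log2$, with equality only when $x=y$. For integers $x,y\geq0$,
\[\frac{e^{\eta(x,y)}}{x+y+1}\le\binom{x+y}{x}\le e^{\eta(x,y)}.\]

A random vector $X\in\{0,1\}^P$ is \emph{monotone} if $X_v\le X_w$ whenever $v<w$. We write $X_Q$ for its restriction to $Q\subseteq P$. Identifying each antichain with the up-set it generates, we can state the main result of~\cite{FMTZ} as follows.

\begin{theorem}[{\cite[Theorem~6.4]{FMTZ}}]\label{thm:exist}
For a poset $P$, let
\begin{equation}\label{eq:cstar}
c_\star(P):=\max_{X\text{ monotone}}\ \min_{\emptyset\ne Q\subseteq P}\frac{H(X_Q)}{|Q|}.
\end{equation}
Then $\P(n,e^{-cn})$ w.h.p.\ contains a copy of $P$ if $c<c_\star(P)$, and w.h.p.\ contains none if $c>c_\star(P)$.
\end{theorem}

\subsection{Stacking subcubes}
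If a layer of a subcube has far more than $e^{cn}$ sets, then it contains many members of $\P(n,e^{-cn})$. A much smaller layer contains members only by accident. As there are only $3^n$ subcubes, such accidents have bounded size. So a copy of a large blow-up $F(t)$ amounts to a stack of subcubes, one for each element of $F$, each with a large layer.

The obvious way to avoid a monochromatic stack is to colour sets according to their size, and $\gamma$ is the exponent at which such colourings stop working. Theorem~\ref{thm:main} says that no other colouring does much better. To prove it, we extract a colouring of sizes from an arbitrary colouring of $\P(n,p)$. We show that, after a bounded number of coordinates have been fixed, each relevant size has a colour that occurs in nearly all subcubes of the relevant shapes. A random stack of subcubes then contains the copy we want.

For diamonds the mechanism is different. If there is no monochromatic diamond, then very small sets and very large sets above them must have opposite colours. This constraint propagates towards the middle layer, until the central element of a copy of $T_t$ can receive neither colour.

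\section{Frames and profiles}\label{sec:frames}
A \emph{pattern} on a poset $F$ is a map $\omega:F\to\{0,*,1\}$ such that, whenever $v<w$, we have $\omega_v=0$ or $\omega_w=1$. Choosing a pattern for each coordinate in $[n]$ defines subcubes $I_v$, for $v\in F$, such that every member of $I_v$ is contained in every member of $I_w$ when $v<w$.

\begin{definition}[Frames and profiles]
A \emph{frame} for $F$ is a probability distribution on patterns. Given a frame, put $l_v:=\PP(\omega_v=1)$ and $u_v:=\PP(\omega_v\neq0)$. For $c>0$, a map $b:F\to[0,1]$ is a \emph{$c$-profile} of $F$ if some frame satisfies
\[l_v\le b_v\le u_v\quad\text{and}\quad\eta(b_v-l_v,u_v-b_v)\ge c\qquad\text{for all }v\in F.\]
\end{definition}

\begin{definition}\label{def:gamma}
Let $\gamma(F_1,\dots,F_r)$ be the supremum of those $c>0$ with the following property: for every map $\sigma:[0,1]\to[r]$ there are $i\in[r]$ and a $c$-profile of $F_i$ all of whose values lie in $\sigma^{-1}(i)$.
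\end{definition}

The property is preserved when $c$ decreases, and no measurability of $\sigma$ is assumed. We record two facts.

\begin{proposition}\label{prop:frames}
\begin{enumerate}[(i)]
\item If $P$ is a thickening of $F$, then for every $c$-profile of $F$ there is a $c$-profile of $P$ whose values are among those of the first.
\item Numbers $0\le l_v\le u_v\le1$, for $v\in[k]$, arise from a frame for $C_k$ if and only if $u_v\le l_{v+1}$ for all $v<k$.
\end{enumerate}
\end{proposition}
\begin{proof}
For (i), a copy of $P$ in $F(t')$ gives a map $\rho:P\to F$ with $\rho(v)<\rho(w)$ whenever $v<w$. Compose the profile and the patterns with $\rho$.

For (ii), necessity holds because $\omega_v\ne0$ implies $\omega_{v+1}=1$. For sufficiency, take $U$ uniform in $[0,1]$. Let $\omega_v$ be $1$, $*$ or $0$ according as $U<l_v$, $l_v\le U<u_v$ or $U\ge u_v$.
\end{proof}

\section{Colour classes and random subcubes}\label{sec:subcubes}
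A \emph{random $(l,u)$-subcube} of a subcube $W$ is obtained by setting each free coordinate of $W$, independently, to $1$, $*$ or $0$ with probabilities $l$, $u-l$ and $1-u$. Call a triple $(l,b,u)$ \emph{$c$-rich} if $0<l<b<u<1$ and $\eta(b-l,u-b)>c$. The aim of this section is the following lemma.

\begin{lemma}\label{lem:key}
Fix $c,\eps>0$ and $r\ge1$. Let $\mathcal T$ be a finite set of $c$-rich triples, and let $B$ be the set of their middle entries. There is $K$ such that w.h.p.\ $G=\P(n,e^{-cn})$ has the following property.

For every partition $G=G_1\cup\dots\cup G_r$ there are a subcube $W$ of codimension at most $K$ and a map $\sigma:B\to[r]$ such that, for every $(l,b,u)\in\mathcal T$, a random $(l,u)$-subcube of $W$ meets $G_{\sigma(b)}$ with probability at least $1-\eps$.
\end{lemma}

We use Friedgut's junta theorem~\cite{Friedgut} in its form for finite product spaces~\cite[Section~10.3]{OD}. The \emph{total influence} of $f:\Omega^m\to\{0,1\}$ is the sum, over $j\in[m]$, of the probability that $f$ changes when coordinate $j$ is resampled.

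\begin{theorem}[Friedgut]\label{thm:junta}
For all $\kappa,M,\eps'>0$ there is $k$ such that the following holds. Let $\Omega$ be a finite probability space whose points all have probability at least $\kappa$. If $f:\Omega^m\to\{0,1\}$ has total influence at most $M$, then $\PP(f\ne\tilde f)\le\eps'$ for some $\tilde f:\Omega^m\to\{0,1\}$ depending on at most $k$ coordinates.
\end{theorem}

Combining this theorem with the Margulis--Russo formula, after passing to a restriction that is insensitive to fixing a few more coordinates, is an idea familiar from the junta method in extremal set theory~\cite{DF,KL}. Our colour classes have exponentially small measure, so we apply it to the family of subcubes that they meet.

Let $\mu_b$ be the product measure on $\{0,1\}^n$ in which each coordinate is $1$ with probability $b$. Given a $c$-rich triple $(l,b,u)$ and a subcube $I$, let $\nu_I$ be the product measure on $I$ in which each free coordinate is $1$ with probability $(b-l)/(u-l)$. If $I$ is a random $(l,u)$-subcube of $\P(n)$, then the average of $\nu_I$ is $\mu_b$.

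\begin{lemma}\label{lem:L1}
Let $(l,b,u)$ be $c$-rich, let $p=e^{-cn}$ and $G=\P(n,p)$, and let $I$ be an independent random $(l,u)$-subcube of $\P(n)$. Then $\E\,|\nu_I(G)/p-1|\to0$.
\end{lemma}
\begin{proof}
Fix $c'$ with $c<c'<\eta(b-l,u-b)$. If $x$ is drawn from $\nu_I$, then $-\log\nu_I(x)$ is a sum of $n$ independent, identically distributed, bounded variables with mean $\eta(b-l,u-b)$. Hence the set $S_I:=\{x:\nu_I(x)>e^{-c'n}\}$ satisfies $\E\,\nu_I(S_I)\to0$.

For fixed $I$, the variable $\nu_I(G\cap S_I)/p$ has mean $\nu_I(S_I)$. The variable $\nu_I(G\setminus S_I)/p$ has mean $1-\nu_I(S_I)$ and variance at most $\sum_{x\notin S_I}\nu_I(x)^2/p\le e^{(c-c')n}$. So the expectation in the lemma is at most $e^{(c-c')n/2}+2\E\,\nu_I(S_I)$, which tends to zero.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:key}]
Let $p=e^{-cn}$. We first choose the constants. For $(l,b,u)\in\mathcal T$, define $l_0$ and $u_0$ by
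\[l_0=\frac{l}{1-\delta},\qquad 1-u_0=\frac{1-u}{1-\delta},\]
where $\delta>0$ is so small that every $(l_0,b,u_0)$ is $c$-rich. For $s\in[0,\delta]$, let $\pi_s$ be the distribution giving $1$ probability $(1-s)l_0$, giving $0$ probability $(1-s)(1-u_0)$, and giving $*$ the rest. Thus $\pi_0$ generates a random $(l_0,u_0)$-subcube and $\pi_\delta$ a random $(l,u)$-subcube. All these probabilities are at least some $\kappa>0$.

Let $k\geq1$ be given by Theorem~\ref{thm:junta} with $M=2/\delta$ and $\eps'=\eps/(4r)$. Write $B=\{b_1,\dots,b_m\}$ and $\beta:=\min_j\min\{b_j,1-b_j\}$. Put
\[k_m:=k,\qquad k_{j-1}:=k_j+k_j\lceil 8r\beta^{-k_j}\rceil\quad(j=m,\dots,1),\qquad K:=k_0.\]

By Lemma~\ref{lem:L1} and Markov's inequality, w.h.p.\ $G$ satisfies $\E_I|\nu_I(G)/p-1|=o(1)$ for each of the triples $(l_0,b,u_0)$. Fix such a $G$. An event $\mathcal E$ that prescribes at most $K$ symbols of $I$ has probability at least $\kappa^K$. So, uniformly over these events,
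\begin{equation}\label{eq:L1}
\E_I\bigl(|\nu_I(G)/p-1|\ \big|\ \mathcal E\bigr)=o(1).
\end{equation}
For $S\subseteq G$ and a subcube $W$, define the relative density
\[d_b(S,W):=\frac{\mu_b(S\cap W)}{p\,\mu_b(W)}.\]
Taking $\mathcal E=\{I\subseteq W\}$ in~\eqref{eq:L1} shows that $d_b(G,W)=1+o(1)$ for all $b\in B$ and all $W$ of codimension at most $K$. Now fix a partition $G=G_1\cup\dots\cup G_r$.

\begin{claim}\label{cl:robust}
There are a subcube $W$ of codimension at most $K-k$ and a map $\sigma:B\to[r]$ such that $d_b(G_{\sigma(b)},W')\ge\frac1{2r}$ for every $b\in B$ and every $W'$ obtained from $W$ by fixing at most $k$ further coordinates.
\end{claim}
\begin{proof}
We construct subcubes $\P(n)=W_0\supseteq W_1\supseteq\dots\supseteq W_m$, fixing at most $k_{j-1}-k_j$ coordinates at stage $j$. At that stage, choose $i=\sigma(b_j)$ with $d_{b_j}(G_i,W_{j-1})\ge\frac3{4r}$, and start from $W_{j-1}$.

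Suppose that some assignment to a set of at most $k_j$ free coordinates of the current subcube lowers the density $d_{b_j}(G_i,\cdot)$ below $\frac1{2r}$. The current density is the weighted average of the densities given by all assignments to this set, and each weight is at least $\beta^{k_j}$. So another assignment raises the density by at least $\beta^{k_j}/(4r)$. Make that assignment and repeat.

After $\lceil8r\beta^{-k_j}\rceil$ repetitions the density would exceed $2$ on a subcube of codimension at most $K$, which is impossible. So the process stops earlier, at a subcube $W_j$.

Take $W:=W_m$. Each $W'$ in the claim is obtained from $W_j$ by fixing at most $(k_j-k)+k=k_j$ coordinates. Hence $d_{b_j}(G_{\sigma(b_j)},W')\ge\frac1{2r}$.
\end{proof}

Fix $(l,b,u)\in\mathcal T$ and put $S:=G_{\sigma(b)}$. For a subcube $I$ of $W$, let $f(I)=1$ if $I$ meets $S$, and $f(I)=0$ otherwise. We regard $f$ as a function of the symbols of $I$ on the free coordinates of $W$, and write $\PP_s$ and $\E_s$ when these symbols are independent with law $\pi_s$. Changing a symbol to $*$ never decreases $f$.

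\begin{claim}\label{cl:cond}
Let $J$ be a set of at most $k$ free coordinates of $W$, let $\omega\in\{0,*,1\}^J$, and let $s\in[0,\delta]$. Then $\PP_s(f=1\mid I_J=\omega)\ge\frac1{3r}$.
\end{claim}
\begin{proof}
By monotonicity we may take $s=0$. Given $I_J=\omega$, the average of $\nu_I$ is a convex combination of the measures $\mu_b(\,\cdot\mid W')$, where $W'$ runs over the subcubes obtained from $W$ by fixing the coordinates in $J$. So Claim~\ref{cl:robust} gives
\[\E_0\bigl(\nu_I(S)/p\mid I_J=\omega\bigr)\ge\frac1{2r}.\]
On the other hand, $\nu_I(S)/p\le f(I)+|\nu_I(G)/p-1|$ for every $I$. The claim follows from~\eqref{eq:L1}.
\end{proof}

Let $I^j$ denote $I$ with its $j$th symbol changed to $*$. Differentiating the product measure gives
\[\frac{d}{ds}\E_sf=\frac1{1-s}\sum_j\PP_s\bigl(f(I^j)\ne f(I)\bigr).\]
If resampling coordinate $j$ changes $f$, then one of the two values differs from $f(I^j)$. So the total influence of $f$ is at most $2\frac d{ds}\E_sf$. By the mean value theorem, it is at most $2/\delta$ for some $s\in[0,\delta]$.

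For this $s$, take $\tilde f$ as in Theorem~\ref{thm:junta}. By Claim~\ref{cl:cond},
\[\frac1{3r}\PP_s(\tilde f=0)\le\PP_s(\tilde f=0,\,f=1)\le\eps'.\]
Therefore $\PP_\delta(f=0)\le\PP_s(f=0)\le(3r+1)\eps'\le\eps$, as required.
\end{proof}

\section{The Ramsey threshold}\label{sec:threshold}

\subsection{Proof of Theorem~\ref{thm:main}, part (i)}
Fix $c'$ with $c<c'<\gamma$. By Proposition~\ref{prop:frames}(i), every $\sigma:[0,1]\to[r]$ has, for some $i$, a $c'$-profile of $P_i$ in colour $i$. The space $[r]^{[0,1]}$ is compact, so a finite list of profiles suffices for all $\sigma$.

For each profile $b$ on the list, take a frame witnessing it, and mix in a small multiple of the uniform distribution on all patterns. By continuity, we may assume that every pattern has positive probability and that every triple $(l_v,b_v,u_v)$ is $c$-rich. Let $\mathcal T$ be the set of all these triples, and let $\eps:=1/(2\max_i|P_i|)$. Assume that $G=\P(n,p)$ satisfies the conclusion of Lemma~\ref{lem:key}.

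Given an $r$-colouring of $G$, take $W$ and $\sigma$ as in that lemma. Our list contains, for some $i$, a profile $b$ of $P_i$ on whose values $\sigma$ equals $i$. For each free coordinate of $W$, draw a pattern independently from the frame of $b$. This defines subcubes $I_v\subseteq W$ for $v\in P_i$, and each $I_v$ is a random $(l_v,u_v)$-subcube of $W$.

With probability at least $\frac12$, every $I_v$ contains an element $x_v$ of $G$ of colour $i$. With probability $1-o(1)$, every pattern is drawn at least once. Fix an outcome in which both events occur.

If $v<w$ then $x_v\subseteq x_w$. If $v\not\le w$, consider a coordinate whose pattern is the indicator function of $\{v':v'\ge v\}$. It belongs to $x_v$ but not to $x_w$. So the sets $x_v$ form an induced copy of $P_i$ in colour $i$. \qed

\subsection{Proof of Theorem~\ref{thm:main}, part (ii)}
Fix $c'$ with $\gamma<c'<c-(\log3)/t$. There is $\sigma:[0,1]\to[r]$ such that, for every $i$, no $c'$-profile of $F_i$ lies in colour $i$. Give each $x\in\P(n,p)$ the colour $\sigma(|x|/n)$.

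Call $x$ \emph{thin} in a subcube $[A,B]$ containing it if $\eta(|x\setminus A|,|B\setminus x|)<c'n$. A subcube has at most $(n+1)e^{c'n}$ thin members. So the probability that some subcube has $t$ thin members in $\P(n,p)$ is at most
\[3^n\bigl((n+1)e^{c'n}p\bigr)^t=o(1).\]
Assume that no subcube does, and suppose there is a copy of $P_i$, and hence of $F_i(t)$, in colour $i$.

For $v\in F_i$, let $A_v$ and $B_v$ be the intersection and the union of the $t$ sets representing $v$. Then $B_v\subseteq A_w$ whenever $v<w$. Hence each coordinate of the subcubes $[A_v,B_v]$ gives a pattern. A uniformly random coordinate gives a frame with $l_v=|A_v|/n$ and $u_v=|B_v|/n$.

One of the $t$ sets representing $v$, say $x_v$, is not thin in $[A_v,B_v]$. Thus $v\mapsto|x_v|/n$ is a $c'$-profile of $F_i$ in colour $i$, a contradiction. \qed

\section{Computing $\gamma$: universality}\label{sec:universal}
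Theorem~\ref{thm:universal} follows from Theorem~\ref{thm:main} and the next result.

\begin{theorem}\label{thm:gamma3}
If $F_1=\dots=F_r=C_3$, then $\gamma(F_1,\dots,F_r)=(\log2)/L_r$.
\end{theorem}

We begin with some properties of $g$. It is continuous and strictly decreasing, with $g(\frac12)=\frac12$ and $g(x)\to0$ as $x\to\infty$. It is convex because $\eta$ is concave. We set $g(0)=\infty$. Direct evaluation of $\eta$ gives
\begin{equation}\label{eq:gvalues}
g(1)<0.3,\qquad g(1.2)<0.266,\qquad g(2)<0.21,\qquad g(2.21)>0.2.
\end{equation}

Given $c$, put $L:=(\log 2)/c$ and rescale $[0,1]$ to $[0,L]$. Define
\[\phi(x):=x+g(x),\qquad\psi(z):=L-\phi(L-z)=z-g(L-z).\]
The convex function $\phi$ has its unique minimum at $\phi(\frac12)=1$. Hence $\psi\le L-1$, and both $\phi$ and $\psi$ are strictly increasing and $1$-Lipschitz on $[\frac12,L-\frac12]$.

By Proposition~\ref{prop:frames}(ii), a triple $(x,y,z)$ is a rescaled $c$-profile of $C_3$ if and only if
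\[s:=y-\phi(x)>0,\qquad s':=\psi(z)-y>0,\qquad \eta(s,s')\ge\log2.\]
We call such triples \emph{good}. A good triple has $\psi(z)-\phi(x)\ge1$. A triple is good if $s,s'\ge\frac12$, and by~\eqref{eq:gvalues} it is also good if $s\ge0.3$ and $s'\ge1$. The reflection $x\mapsto L-x$ preserves good triples.

For $x\ge\frac12$ with $\phi(x)+1\le L-1$, let $\Theta(x)$ be the unique $y\in[\frac12,L-\frac12]$ with $\psi(y)=\phi(x)+1$. The map $\Theta$ is continuous and strictly increasing. Inequality~\eqref{eq:Lr} says that $\theta_j\ge\Theta(\theta_{j-1})$. So the sequence $\theta_j:=\Theta^j(\frac12)$ is defined up to $j=r$ if and only if $L\ge L_r$.

When $L=L_r$ we have $\theta_r=L-\frac12$, since otherwise, by continuity, the sequence would still be defined for a slightly smaller $L$. Summing the equalities in~\eqref{eq:Lr} gives
\[L_r=r+1+\sum_{j=1}^r\bigl(g(\theta_{j-1})+g(L_r-\theta_j)\bigr).\]
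Consecutive $\theta_j$ differ by at least $1$. Hence $L_r=(1+o(1))r$, and $L_r<2r+1$ for $r\ge2$.

\subsection{The upper bound}
Let $1<L<L_r$, and let $\theta_j$ be the last term that is defined, so $j<r$. Give distinct colours to the intervals $[0,\theta_1),[\theta_1,\theta_2),\dots,[\theta_j,L]$; if $j=0$, use one colour throughout.

If $x$ and $z$ lie in the $i$th interval and $i\le j$, then $\phi(x)\ge\phi(\theta_{i-1})$ and $\psi(z)<\psi(\theta_i)=\phi(\theta_{i-1})+1$. If they lie in the last interval, then $\psi(z)\le L-1<\phi(\theta_j)+1\le\phi(x)+1$. So no good triple is monochromatic, and $\gamma\le(\log2)/L_r$.

\subsection{The lower bound}
Let $L=L_r$. We show that every $r$-colouring of $[0,L]$ has a monochromatic good triple. If $r=1$, then $L=3$ and $(\frac12,\frac32,\frac52)$ is good. So assume $r\ge2$. We shall apply the pigeonhole principle to $2r+1$ points, after moving some of them slightly.

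The map $\Theta^{r-1}$ takes $[\theta_0,\theta_1]$ onto $[\theta_{r-1},\theta_r]$. Since $\Theta(x)=y$ implies $\Theta(L-y)=L-x$, we have $\theta_{r-j}=L-\theta_j$. By the intermediate value theorem there is $x_1\in(\theta_0,\theta_1)$ with $\Theta^{r-1}(x_1)=L-x_1$. Put $x_0:=\frac12$ and $x_{i+2}:=\Theta(x_i)$. Then
\[x_0<x_1<\dots<x_{2r},\qquad x_{2r-i}=L-x_i.\]
Write $g_i:=g(x_i)$. For $0<i<2r$, put
\[m_i:=\phi(x_{i-1})+\tfrac12=\psi(x_{i+1})-\tfrac12,\qquad e_i:=m_i-x_i.\]
The triple $(x_{i-1},m_i,x_{i+1})$ is good. Also set $m_0:=x_0$, $m_{2r}:=x_{2r}$ and $e_0=e_{2r}:=0$. By symmetry, $e_{2r-i}=-e_i$, and in particular $e_r=0$.

\begin{claim}\label{cl:drift}
We have $0\le e_i\le g_i$ for $i\le r$, and $|e_i|<0.2$ for all $i$. Consecutive points $x_i$ differ by at least $\frac12$.
\end{claim}
\begin{proof}
For $1\le i\le2r-2$ the definitions give
\begin{equation}\label{eq:gap}
x_{i+1}-x_i=\tfrac12+e_i+g_{2r-1-i}=\tfrac12-e_{i+1}+g_i.
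\end{equation}
Thus $e_i+e_{i+1}=g_i-g_{2r-1-i}$. Put $\Delta_j:=g_j-g_{j+1}>0$. Starting from $e_r=0$, downward induction gives
\begin{equation}\label{eq:alt}
e_i=\Delta_i+\Delta_{i+2}+\dots+\Delta_{2r-2-i}\qquad(1\le i<r).
\end{equation}
Hence $0\le e_i\le g_i$ for $i\le r$.

Now $x_1=\frac32-e_1\ge\frac32-g_1\geq1$. By~\eqref{eq:gvalues} we get in turn $g_1<0.3$, $x_1>1.2$ and $g_1<0.266$. Similarly, $x_2=2+g_{2r-2}$ gives $g_2<0.21$, then $x_2<2.21$, and so $g_2>0.2$.

By~\eqref{eq:gap}, we have $\frac12\le x_{i+1}-x_i\le1$ for $1\le i<r$. By symmetry this holds for all $1\le i\le 2r-2$. The first and last gaps equal $1-e_1>\frac12$.

Convexity of $g$ now gives $\Delta_{j+1}\le2\Delta_j$ for $1\le j\le 2r-3$. By~\eqref{eq:alt} it follows that $e_2\le2e_1$ and $e_1-\Delta_1\le2e_2$. We also have $e_1+e_2\le g_1$, that is, $(e_1-\Delta_1)+e_2\le g_2$. Therefore
\[e_2\le\tfrac23g_1<0.2,\qquad e_1\le\Delta_1+\tfrac23g_2=g_1-\tfrac13g_2<0.2.\]
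Finally, by~\eqref{eq:alt}, each $e_i$ with $i\le r$ is at most $\max\{e_1,e_2\}$.
\end{proof}

\begin{claim}\label{cl:good}
Choose $y_i\in\{x_i,m_i\}$ for each $i$. Let $i<j<k$ with $k-i\ge3$. Suppose that $y_h=x_h$ and $y_{h+1}=x_{h+1}$ whenever $h,h+1\in\{i,j,k\}$. Then $(y_i,y_j,y_k)$ is good.
\end{claim}
\begin{proof}
By Claim~\ref{cl:drift}, the points $y_0,\dots,y_{2r}$ increase, and they lie in $[\frac12,L-\frac12]$. Put $s=y_j-\phi(y_i)$ and $s'=\psi(y_k)-y_j$. If $j-i\ge2$, then
\[s\ge x_j-\phi(x_{j-2})-0.4=x_j-\psi(x_j)+0.6>\tfrac12.\]
Likewise $s'>\frac12$ if $k-j\ge2$. By reflection, it remains to treat the case $i=j-1$ and $k\ge j+2$.

In this case $s=\frac12-e_j$. If $j\ge r$, then $s\ge\frac12$ and we are done. If $j<r$, then $s>0.3$ and
\[s'\ge\psi(x_{j+2})-\max\{0,-e_{j+2}\}-x_j=1+g_j-\max\{0,-e_{j+2}\}.\]
The maximum is zero unless $j=r-1$, when it equals $e_j\le g_j$. So $s'\ge1$, and the triple is good.
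\end{proof}

Suppose that some $r$-colouring has no monochromatic good triple. By Claim~\ref{cl:good}, no four consecutive points $x_i$ have the same colour. Call $i$ \emph{moved} if $x_{i-1},x_i,x_{i+1}$ have the same colour; no two consecutive indices are moved. Put $y_i:=m_i$ if $i$ is moved, and $y_i:=x_i$ otherwise.

If $i$ is moved, then the colour of $y_i$ differs from that of $y_{i-1}$ and $y_{i+1}$, because $(x_{i-1},m_i,x_{i+1})$ is good. So if two consecutive points $y_h,y_{h+1}$ have the same colour, neither index is moved. In particular, no three consecutive points $y_h$ have the same colour.

Some three of the $2r+1$ points $y_h$ do have the same colour. They satisfy the hypotheses of Claim~\ref{cl:good}, so they form a good triple. This contradiction proves Theorem~\ref{thm:gamma3}. \qed

\section{Ramsey subposets of bounded size}\label{sec:local}
The idea is to assign to each element of $R$ a number that plays the role of its size in Section~\ref{sec:threshold}, and to colour by that number. The first step is the greedy argument from Edmonds' theory of polymatroids~\cite{Edmonds}.

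\begin{proof}[Proof of Theorem~\ref{thm:local}]
Let $c:=c_\star(R)$ and $\lambda:=c/\log2\le1$. Take a monotone $X$ with $H(X_Q)\ge c|Q|$ for all $Q\subseteq R$. For a linear order $\prec$ on the set $R$, not necessarily extending its partial order, write $X_{\prec v}:=(X_w)_{w\prec v}$.

Given non-negative weights $z_v$, order the elements by decreasing weight. The chain rule and summation by parts give
\[\sum_vz_vH(X_v\mid X_{\prec v})\ge c\sum_vz_v.\]
By the minimax theorem, there is a random order $\prec$, independent of $X$, such that the probabilities $q_v:=\PP(X_v=1\mid{\prec},X_{\prec v})$ satisfy $\E H_2(q_v)\ge c$ for every $v$.

Put $h:=H_2/\log2$ and $\zeta(q):=h(\min\{q,\frac12\})$. The function $\zeta$ is concave and non-decreasing. Define
\[\chi(q):=\begin{cases}h(q)/2&\text{if }q\le\frac12,\\ 1-h(q)/2&\text{if }q\ge\frac12,\end{cases}\qquad\qquad\tau_v:=\E\chi(q_v).\]
Since $h/2\le\chi\le1-h/2$, every $\tau_v$ lies in $[\lambda/2,1-\lambda/2]$.

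\begin{claim}\label{cl:tau}
Let $A,B\subseteq R$ be sets of size $t$, with every element of $A$ below every element of $B$. Then the average of $\tau$ on $B$ exceeds its average on $A$ by at least $\lambda-2h(1/t)$.
\end{claim}
\begin{proof}
For $w\in B$, let $Z_w:=\min\{X_{w'}:w'\in B,\ w'\prec w\}$, where an empty minimum is $1$. This variable is determined by $\prec$ and $X_{\prec w}$. At most one $w\in B$ has $Z_w=1$ and $X_w=0$, so
\[\sum_{w\in B}\E\,Z_w(1-q_w)=\sum_{w\in B}\E\,Z_w(1-X_w)\le1.\]
Checking the cases $Z_w=0$ and $Z_w=1$ shows that
\[\chi(q_w)\ge Z_w+h(q_w)/2-\zeta\bigl(Z_w(1-q_w)\bigr).\]
Take expectations, average over $w\in B$ and apply Jensen's inequality. This gives
\[\frac1t\sum_{w\in B}\tau_w\ge\E\min_{w\in B}X_w+\frac\lambda2-h(1/t).\]
Since $\chi(1-q)=1-\chi(q)$, the same argument applied to $1-X$ gives
\[\frac1t\sum_{v\in A}\tau_v\le\E\max_{v\in A}X_v-\frac\lambda2+h(1/t).\]
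As $X$ is monotone, $\max_{v\in A}X_v\le\min_{w\in B}X_w$, and the claim follows.
\end{proof}

Divide $[\lambda/2,1-\lambda/2]$ into $r$ intervals of equal length, and colour each $v\in R$ by the interval containing $\tau_v$. There is a monochromatic copy of $C_k(t)$. Applying Claim~\ref{cl:tau} to its consecutive layers gives
\[(k-1)\bigl(\lambda-2h(1/t)\bigr)\le\frac{1-\lambda}r.\]
Hence $\lambda\le1/(r(k-1)+1)+2h(1/t)$, as required.
\end{proof}

\section{Wide diamonds}\label{sec:diamond}
Fix $t\ge2$. We refer to the five layers of $T_t$ as its bottom $x$, its lower layer, its centre $m$, its upper layer and its top $z$.

\subsection{The first copy of $T_t$}
In~\eqref{eq:ct}, the function $E$ increases on $(0,\frac13)$ while the right-hand side decreases. So $a_t$ is unique, and it decreases with $t$. Direct evaluation gives $0.1<a_2<0.1046$, and $a_t>0.08$ for all $t$. Consequently
\[a_t>\frac1{2^{t+1}+2}\qquad\text{and}\qquad c_t\le c_2<0.329.\]

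A monotone vector on $T_t$ is all-one, all-zero, or one of $2^{t+1}$ vectors with $X_x=0$ and $X_z=1$. Let $X^*$ give probability $a_t$ to each of the first two, and equal probabilities to the others.

\begin{lemma}\label{lem:opt}
We have $c_\star(T_t)=c_t$, and $X^*$ is the only distribution attaining the maximum in~\eqref{eq:cstar}.
\end{lemma}
\begin{proof}
Suppose that $X$ is monotone and $H(X_Q)\ge c_t|Q|$ for all $Q$. Let $a$ be the mean of the probabilities of the all-one and all-zero vectors. By concavity, $2c_t\le H(X_x,X_z)\le E(a)$, so $a\ge a_t$. Also
\[(2t+3)c_t\le H(X)\le E(a)+(1-2a)(t+1)\log2.\]
The right-hand side is strictly decreasing for $a\ge1/(2^{t+1}+2)$, and it equals $(2t+3)c_t$ at $a=a_t$. So $a=a_t$ and equality holds throughout. By strict concavity, $X$ has the distribution of $X^*$.

It remains to check that $X=X^*$ satisfies $H(X_Q)\ge c_t|Q|$ for all $Q$. This holds for $Q\subseteq\{x,z\}$, since $H(X_x,X_z)=2c_t$ and $H(X_x)=H(X_z)$. By the chain rule it suffices to show that
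\[f(S):=H(X_S\mid X_x,X_z)-c_t|S|\ge0\qquad\text{for all }S\subseteq T_t\setminus\{x,z\}.\]
The function $f$ is submodular, so the union of all its minimisers is a minimiser. It is also invariant under permuting the elements of a layer and under exchanging the lower and upper layers. So that union is $\emptyset$, or $\{m\}$, or the two layers, or the two layers together with $m$.

In units of $(1-2a_t)\log2$, the conditional entropies of these four sets are $0$, $1$, $t+1-2^{-t}$ and $t+1$, while $c_t$ is $(t+1)/(2t+1)$. So $f\ge0$ in all four cases.
\end{proof}

Call a copy of $T_t$ in $\P(n)$ \emph{centred} if its bottom has size at most $0.13n$, the sets in its lower layer have size at most $0.32n$, and the same two bounds hold for the complements of its top and of the sets in its upper layer.

\begin{lemma}\label{lem:centred}
If $\eps>0$ is small enough, then w.h.p.\ every copy of $T_t$ in $\P(n,e^{-(c_t-\eps)n})$ is centred.
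\end{lemma}
\begin{proof}
A copy of $T_t$ defines a monotone vector $X$ by evaluation at a uniformly random coordinate. For each $Q$ there are polynomially many possible distributions of $X_Q$. Each arises from at most $e^{nH(X_Q)}$ maps $Q\to\P(n)$. So, by the first moment method, w.h.p.\ every copy satisfies $H(X_Q)\ge(c_t-2\eps)|Q|$ for all $Q$.

By Lemma~\ref{lem:opt} and compactness, the distribution of $X$ is then as close as we wish to that of $X^*$, provided $\eps$ is small. We have $\E X^*_x=a_t<0.11$, and $\E X^*_v=\frac14+\frac12a_t<0.31$ for $v$ in the lower layer. The bounds for the top and the upper layer follow by symmetry.
\end{proof}

\subsection{Forcing the colours}
We use the following two properties of a family $G\subseteq\P(n)$.
\begin{enumerate}[(a)]
\item Every layer of a subcube that has at least $e^{0.3292n}$ members contains at least $2t$ members of $G$.
\item Every subcube with at least $0.74n$ free coordinates contains $t+2$ pairwise disjoint copies of $D_t$ in $G$.
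\end{enumerate}
Both are preserved by enlarging $G$, and by replacing every set with its complement.

\begin{lemma}\label{lem:ab}
W.h.p.\ $\P(n,e^{-0.329n})$ satisfies (a) and (b).
\end{lemma}
\begin{proof}
Property (a) follows from Chernoff's bound and a union bound over at most $(n+1)3^n$ layers.

For (b) we use~\cite[Theorem~8.3]{FMTZ}. It states that $c_\star(D_t)=(1-2y)\log2$, where $y\in[\frac16,\frac14]$ solves $2(1-3y)\log2=H_2(2y)$. Here $y<0.1775$, so $c_\star(D_t)>0.447$.\footnote{The decimal value printed in that theorem is a misprint. The correct value $0.4476\ldots$ appears in~\cite[Table~1]{FMTZ}.} Since $0.329<0.738\cdot0.447$, a given subcube with $\lceil0.738n\rceil$ free coordinates w.h.p.\ contains a copy of $D_t$ in the random poset. A subcube as in (b) contains exponentially many disjoint subcubes of this dimension, and these behave independently. Chernoff's bound and a union bound over the $3^n$ subcubes finish the proof.
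\end{proof}

\begin{lemma}\label{lem:force}
Let $n$ be large. If $G$ satisfies (a) and (b) and contains a centred copy of $T_t$, then $G$ is $(D_t,2)$-Ramsey.
\end{lemma}
\begin{proof}
Suppose that $G$ is coloured red and blue with no monochromatic $D_t$.

\begin{claim}\label{cl:far}
If $A\subset Z$ are in $G$ and $|Z\setminus A|\ge0.74n$, then $A$ and $Z$ have different colours.
\end{claim}
\begin{proof}
If both are red, say, then at most $t-1$ other members of $[A,Z]$ are red. One of the $t+2$ disjoint copies given by (b) is then blue.
\end{proof}

\begin{claim}\label{cl:near}
If $A\subset B$ are in $G$, with $|A|\le0.13n$ and $|B|\le0.32n$, then $A$ and $B$ have the same colour. The same holds with all sets replaced by their complements.
\end{claim}
\begin{proof}
Call $A\subset B$ in $G$ a \emph{low $\beta$-pair} if $A$ and $B$ have different colours, $|A|\le0.13n$ and $|B|\le\beta n$. Define a \emph{high $\beta$-pair} in the same way in terms of complements. We show that a low $\beta$-pair yields a high $\beta'$-pair for each row of the following table. The last two columns are rounded down.
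\[
\begin{array}{|c|c|c||c|c|}
\hline
\beta&\alpha'&\beta'&\eta(\alpha',\,1-\beta-\alpha')&\eta(\beta'-\alpha',\,1-\beta-\beta')\\ \hline
0.320&0.130&0.290&0.3317&0.3316\\
0.290&0.125&0.272&0.3304&0.3297\\
0.272&0.123&0.265&0.3306&0.3296\\
0.265&0.122&0.262&0.3303&0.3293\\ \hline
\end{array}
\]
Let $A\subset B$ be a low $\beta$-pair, with $A$ red and $B$ blue, say. By (a) and the fourth column, $G$ contains a set $Z\supset B$ of size $n-\lfloor\alpha'n\rfloor$. By Claim~\ref{cl:far}, $Z$ is blue.

By (a) and the fifth column, $G$ contains $t$ sets of size $n-\lfloor\beta'n\rfloor$ strictly between $B$ and $Z$. They are not all blue, so one of them, $Y$, is red. We have found
\begin{equation}\label{eq:alternate}
A\subset B\subset Y\subset Z\quad\text{with alternating colours,}
\end{equation}
and $Y\subset Z$ is a high $\beta'$-pair. By symmetry, a high $\beta$-pair yields a low $\beta'$-pair.

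Now suppose there is a low $0.32$-pair. Applying the four rows in turn gives a low $0.262$-pair $A\subset B$. Applying the last row once more gives a chain as in~\eqref{eq:alternate} with $|Y\setminus B|\ge0.476n$. Since $0.476\log2>0.3299$, property (a) provides $2t$ members of $G$ strictly between $B$ and $Y$. Some $t$ of them have the same colour. They form a monochromatic $D_t$ either with $A$ and $Y$ or with $B$ and $Z$, a contradiction. The statement about complements follows by symmetry.
\end{proof}

Consider the centred copy of $T_t$. By Claim~\ref{cl:far}, we may assume that its bottom is red and its top is blue. By Claim~\ref{cl:near}, its lower layer is red and its upper layer is blue. Whatever the colour of its centre, we obtain a monochromatic $D_t$, a contradiction.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:diamond}}
A poset with no copy of $T_t$ is not $(D_t,2)$-Ramsey, by the colouring from~\cite[Theorem~9.2]{FMTZ}. Colour an element blue if it is the top of a copy of $D_t$, and red otherwise. Then there is no red $D_t$, and a blue $D_t$ would extend to a copy of $T_t$.

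For the converse, take $\eps$ as in Lemma~\ref{lem:centred}, and put $p_0:=e^{-0.329n}$ and $p_1:=e^{-(c_t-\eps)n}$. By Theorem~\ref{thm:exist} and Lemmas~\ref{lem:opt}--\ref{lem:ab}, w.h.p.\ both of the following hold:
\begin{itemize}
\item $\P(n,p_0)$ satisfies (a) and (b), and contains no copy of $T_t$;
\item $\P(n,p_1)$ contains a copy of $T_t$, and all its copies of $T_t$ are centred.
\end{itemize}
Hence the first copy of $T_t$ appears at a time $p^*\in(p_0,p_1]$, and it is centred. By Lemma~\ref{lem:force}, $\P(n,p)$ is $(D_t,2)$-Ramsey for all $p\ge p^*$.

Finally, the value of the exponents follows from Theorem~\ref{thm:exist} and Lemma~\ref{lem:opt}. \qed

\section{Open problems}\label{sec:open}
It is conjectured in~\cite[Conjecture~9.1]{FMTZ} that $\cm=\cp$ for every pair of posets. We have proved this for wide diamonds, and to within $(\log3)/t$ for $t$-thickenings, but not in general. By Theorem~\ref{thm:local}, a proof cannot rest only on finding fixed Ramsey posets.

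The following relaxation may be the right substitute. Define $c_\star^{(K)}(R)$ as in~\eqref{eq:cstar}, but with the minimum taken only over sets $Q$ of size at most $K$.

\begin{question}
Are both Ramsey exponents of $(P_1,\dots,P_r)$ always equal to $\lim_{K\to\infty}\sup_Rc_\star^{(K)}(R)$, where $R$ ranges over the finite $(P_1,\dots,P_r)$-Ramsey posets?
\end{question}

The optimal colourings in Section~\ref{sec:universal} have intervals as their colour classes.

\begin{question}
Do colourings by intervals determine $\gamma(C_{k_1},\dots,C_{k_r})$ for all $k_1,\dots,k_r\ge2$?
\end{question}

For diamonds we have treated only two colours.

\begin{question}
For $r\ge3$, does $\P(n,p)$ become $(\P(2),r)$-Ramsey as soon as it contains a tower of $r$ diamonds, in which the top of each diamond is the bottom of the next?
\end{question}

Kreuter's version of the diamond problem~\cite{Kreuter}, in which copies must preserve meets and joins, also remains open.

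\end{document}
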